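\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cU{{\mathcal U}}
\newcommand\cZ{{\mathcal Z}}
\newcommand\bF{{\mathbb F}}
\newcommand\Mid{\binom{n}{\lfloor n/2\rfloor}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}

\title{Forbidden subposet problems: levels do not control the density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $La(n,P)$ be the largest size of a family of subsets of $[n]$ with no copy of the poset $P$, and let $e(P)$ be the largest number of consecutive levels that are always $P$-free. The central conjecture of the area predicted that the density $La(n,P)/\Mid$ tends to $e(P)$, and counterexamples have recently been found. We show that the density is not bounded by any function of $e(P)$. The poset of all subsets of $[t]$ of size at most two has $e(P)=2$, but its density is $\log_2t+O(1)$. The versions for traces and for induced copies fail in the same way, the latter already for posets of height two.

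We then find a parameter that does control the density of posets with a least element: the density is bounded from above and from below by functions, tending to infinity, of the least $m$ such that $P$ embeds into a complete $m$-partite simplicial complex. In particular, the face posets of a class of graphs have bounded density if and only if the graphs have bounded chromatic number.
\end{abstract}

\noindent
{\bf AMS Subj.\ Class.\ (2010)}: 06A07, 05D05

\section{Introduction}

This paper asks which features of a poset decide how large a set family avoiding it can be. We write $[n]=\{1,\dots,n\}$, and $2^X$ for the family of all subsets of $X$. The sets of one given size form a \textit{level}. The \textit{Lubell mass} of $\cF\subseteq 2^{[n]}$ is
$$\lambda(\cF)=\sum_{F\in\cF}\binom{n}{|F|}^{-1}.$$
It is the expected number of members of $\cF$ on a uniformly random maximal chain, and $|\cF|\le\lambda(\cF)\Mid$. All posets are finite, and they are fixed while $n$ tends to infinity.

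\vskip 0.4truecm

\textbf{Forbidden subposet problems}. A \textit{copy} of a poset $P$ in $\cF$ is an injection $g:P\to\cF$ such that $p<p'$ implies $g(p)\subsetneq g(p')$. It is \textit{induced} if the converse implication holds too. Following Katona and Tarj\'an \cite{KT}, let $La(n,P)$ be the largest size of a family $\cF\subseteq2^{[n]}$ that is \textit{$P$-free}, that is, has no copy of $P$. Informally, we call $La(n,P)/\Mid$ the \textit{density} of $P$. We never assume that it converges.

Let $e(P)$ be the largest $k$ such that any $k$ consecutive levels of any Boolean lattice are $P$-free. The middle levels show that the density is at least $e(P)-o(1)$. Much of the work in the area was guided by the following conjecture of Bukh \cite{B} and of Griggs and Lu \cite{GL}.

\begin{conjecture}\label{conj:main}
Every poset $P$ satisfies $La(n,P)=(e(P)+o(1))\Mid$.
\end{conjecture}

Bukh \cite{B} proved it for posets whose Hasse diagram is a tree. De Bonis and Katona \cite{DK} proved it for complete two-level posets, and it follows that every poset of height two has density at most $2+o(1)$. The conjecture was disproved by Ellis, Ivan and Leader \cite{EIL} for the Boolean lattices $2^{[d]}$ with $d\ge4$, and then by Tompkins \cite{T} for the diamond $2^{[2]}$. These results leave open whether $e(P)$ determines the density at least roughly. The general upper bounds, such as that of Gr\'osz, Methuku and Tompkins \cite{GMT}, depend on $|P|$.

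\vskip 0.4truecm

\textbf{Traces and induced copies}. Gerbner, Patk\'os and Vizer \cite{GPV} introduced $Tr_{n-k}(n,P)$, the largest size of a family $\cF\subseteq2^{[n]}$ whose trace $\{F\cap X:F\in\cF\}$ is $P$-free for every $(n-k)$-subset $X$ of $[n]$. Thus $Tr_n(n,P)=La(n,P)$. They extended Conjecture~\ref{conj:main} as follows.

\begin{conjecture}\label{conj:trace}
For every poset $P$ and every $k\ge0$,
$$Tr_{n-k}(n,P)=(\max\{e(P)-k,0\}+o(1))\Mid.$$
\end{conjecture}

Define $La^*(n,P)$ and $e^*(P)$ in the same way as $La(n,P)$ and $e(P)$, but forbidding only induced copies. The induced version of Conjecture~\ref{conj:main} was stated by Patk\'os \cite{P}.

Our first theorem shows that Conjectures~\ref{conj:main} and~\ref{conj:trace} fail by arbitrarily large amounts while $e(P)$ stays equal to $2$. The \textit{face poset} $P_G$ of a graph $G$ consists of the empty set, the vertices and the edges of $G$, ordered by inclusion. Suppose $G$ has an edge. Then $P_G$ lies in three consecutive levels and contains a chain of size three, so $e(P_G)=2$.

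\begin{theorem}\label{thm:graph}
Let $G$ be a graph with $t$ vertices and chromatic number $\chi\ge2$.

\vspace{2mm}
\textbf{(i)} For every $k\ge0$ and all large $n$,
$$Tr_{n-k}(n,P_G)\ge(\lfloor\log_2\chi\rfloor-k-1)\Mid.$$
In particular, $La(n,P_G)\ge(\lfloor\log_2\chi\rfloor-1)\Mid$.

\vspace{2mm}
\textbf{(ii)} $La(n,P_G)\le(\lceil\log_2(t+2)\rceil+2+o(1))\Mid$.
\end{theorem}

So for the complete graph $K_t$ the density of $P_{K_t}$ is $\log_2t+O(1)$. The value $e(P)=2$ is the smallest for which this can happen, because a poset with $e(P)\le1$ has height at most two. The poset $P_{K_t}$ appears in the concluding remarks of \cite{GPV}, where a partite construction gives polynomially large downward closed families that avoid it. Griggs and Lu \cite{GL} studied $P_G$ with its least element deleted, which has density at most $2+o(1)$.

For induced copies even two levels are enough. Let $S_t$ be the poset of the $1$-element and $2$-element subsets of $[t]$, so that $e^*(S_t)=1$.

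\begin{theorem}\label{thm:induced}
For every $t\ge3$ and all large $n$,
$$La^*(n,S_t)\ge(\lfloor\log_4(t-2)\rfloor-1)\Mid.$$
\end{theorem}

It remains to ask what should take the place of $e(P)$. Theorem~\ref{thm:graph} points to an analogue of the chromatic number. Take disjoint $M$-element sets $Y_1,\dots,Y_m$. The \textit{complete $m$-partite poset} $K(m,M)$ consists of the subsets of $Y_1\cup\dots\cup Y_m$ that have at most one element in each $Y_i$, ordered by inclusion. The \textit{partite number} $\kappa(P)$ is the least $m$ such that $K(m,M)$ contains a copy of $P$ for some $M$. It exists because $K(|P|,1)$ contains a chain of size $|P|$.

\begin{theorem}\label{thm:partite}
There is an increasing function $f$ such that the following hold for every poset $P$ with at least two elements and all large $n$.

\vspace{2mm}
\textbf{(i)} $La(n,P)\le f(\kappa(P))\Mid$.

\vspace{2mm}
\textbf{(ii)} If $P$ has a least element, then $La(n,P)\ge(\lfloor\log_2\kappa(P)\rfloor-1)\Mid$.
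\end{theorem}

Thus a class of posets with least elements has bounded densities if and only if it has bounded partite numbers. Taking complements gives the dual statement for posets with a greatest element. The point of (i) is that the bound does not depend on $|P|$, as the following special cases illustrate.

\begin{corollary}\label{cor:bounded}
The following hold for all large $n$.

\vspace{2mm}
\textbf{(i)} Every graph $G$ with an edge satisfies $La(n,P_G)\le f(\chi(G))\Mid$. Hence the face posets of a class of graphs have bounded densities if and only if the graphs have bounded chromatic numbers.

\vspace{2mm}
\textbf{(ii)} If $|P|\ge2$ and each element of $P$ is comparable to at most $\Delta$ others, then $La(n,P)\le f(\Delta^2+1)\Mid$.
\end{corollary}

All the lower bounds are proved in Section 2, together with Theorem~\ref{thm:graph} (ii). Section 3 contains the proofs of Theorem~\ref{thm:partite} (i) and Corollary~\ref{cor:bounded}. In Section 4 we describe what remains open.

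\section{Large $P$-free families}

A single family gives all the lower bounds. The idea of assigning vectors over a finite field to the elements of $[n]$ and keeping the independent sets is due to Ellis, Ivan and Leader \cite{EIL}. We apply it to many consecutive levels with one assignment, and observe that everything above a member is then colored with boundedly many colors.

Let $r=\lfloor n/2\rfloor$ and assign a vector $v_x\in\bF_2^r$ to every $x\in[n]$. Call $A\subseteq[n]$ \textit{independent} if the vectors $v_x$, $x\in A$, are linearly independent, counted with multiplicity. Write $\langle A\rangle$ for their span and $v(A)$ for their sum. For an integer $L\ge0$ put
$$\cF(L)=\{A\subseteq[n]: A\text{ is independent and }|A|\ge r-L\}.$$
The members of $\cF(L)$ have sizes between $r-L$ and $r$.

\begin{lemma}\label{lem:size}
For fixed $L$ and all large $n$, the vectors can be chosen so that $|\cF(L)|\ge(L-1)\Mid$.
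\end{lemma}

\begin{proof}
Choose the vectors independently and uniformly at random. A given set of size $r-s$ fails to be independent with probability at most $\sum_{i=0}^{r-s-1}2^{i-r}<2^{-s}$. So the expected size of $\cF(L)$ is at least
$$\sum_{s=0}^L(1-2^{-s})\binom{n}{r-s}=(L-1+2^{-L}+o(1))\Mid.\qedhere$$
\end{proof}

The next lemma holds for every choice of the vectors.

\begin{lemma}\label{lem:color}
\textbf{(i)} If $\cF(L)$ contains a copy of $P_G$, then $\chi(G)\le2^L-1$.

\textbf{(ii)} If $P$ has a least element and $\cF(L)$ contains a copy of $P$, then $\kappa(P)\le2^L-1$.
\end{lemma}

\begin{proof}
In both cases let $A$ be the image of the least element, and let $W=\bF_2^r/\langle A\rangle$. Then $\dim W=r-|A|\le L$. If $A\subseteq C\in\cF(L)$, then the vectors $v_x$, $x\in C\setminus A$, are linearly independent in $W$.

(i) Let $B_i$ be the image of the vertex $i$. Color $i$ with the class of $v(B_i\setminus A)$ in $W$. This class is nonzero, as $B_i\ne A$. Let $ij$ be an edge with image $C$. The colors of $i$ and $j$ add up to the class of $v(B_i\triangle B_j)$. The set $B_i\triangle B_j$ is a nonempty subset of $C\setminus A$, so this class is nonzero. Hence the coloring is proper, and it uses at most $2^L-1$ colors.

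(ii) For each nonzero $w\in W$, let $Y_w$ be the set of those $x\notin A$ for which $v_x$ has class $w$. If $C$ belongs to the copy, then $C\setminus A$ lies in the union of the sets $Y_w$ and has at most one element in each of them. So the sets $C\setminus A$ form a copy of $P$ in a complete partite poset with at most $2^L-1$ parts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partite} (ii)]
Take $L=\lfloor\log_2\kappa(P)\rfloor$. The family $\cF(L)$ is $P$-free by Lemma~\ref{lem:color} (ii), and Lemma~\ref{lem:size} gives its size.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
(i) Put $L=\lfloor\log_2\chi\rfloor-k$. We may assume $L\ge0$. Subsets of independent sets are independent, so the trace of $\cF(L)$ on any $(n-k)$-set is contained in $\cF(L+k)$. This family is $P_G$-free by Lemma~\ref{lem:color} (i). Now apply Lemma~\ref{lem:size}.

(ii) Let $D_t$ be the poset with elements $a<b_1,\dots,b_t<c$. Griggs, Li and Lu \cite{GLL} proved that for $t\ge2$,
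$$La(n,D_t)\le(\lceil\log_2(t+2)\rceil+1+o(1))\Mid.$$
Let $\cF$ be $P_G$-free, and let $\cF'$ consist of the members that have at least $\binom t2$ proper supersets in $\cF$. Then $\cF'$ is $D_t$-free, since the supersets of the image of $c$ could represent the edges of $G$. The family $\cF\setminus\cF'$ avoids the tree poset with one element below $\binom t2$ others. By \cite{B} it has at most $(1+o(1))\Mid$ members. Adding the two bounds finishes the proof.
\end{proof}

In an induced copy of $S_t$ there is no least element to take the quotient by. We use one of the minimal elements instead.

\begin{proof}[Proof of Theorem~\ref{thm:induced}]
Suppose that $\cF(L)$ contains sets $B_i$ and $C_{ij}$ forming an induced copy of $S_t$. We show that $t-1\le4^L$. The theorem then follows from Lemma~\ref{lem:size} with $L=\lfloor\log_4(t-2)\rfloor$.

Write $\bF_2^r=\langle B_1\rangle\oplus W$, where $\dim W\le L$. Every vector $u$ has a unique expansion
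$$u=w(u)+\sum_{y\in B_1}c_y(u)v_y,\qquad w(u)\in W,\quad c_y(u)\in\bF_2.$$
For $i\ge2$ put $u_i=v(B_i\setminus B_1)$ and $R_i=B_1\setminus B_i$. Since $R_i\subseteq C_{1i}\setminus B_i$, we have $|R_i|\le L$. Define
$$U_i=\{u\in\bF_2^r: w(u)=w(u_i)\text{ and }c_y(u)=c_y(u_i)\text{ for all }y\in R_i\}.$$
Each $U_i$ has at least $4^{-L}2^r$ elements, so it is enough to prove that these $t-1$ sets are pairwise disjoint.

Suppose that $U_i\cap U_j\ne\emptyset$ for distinct $i,j\ge2$. Then $u_i+u_j=v(X)$ for some
$$X\subseteq B_1\setminus(R_i\cap R_j)=B_1\cap(B_i\cup B_j).$$
We also have $u_i+u_j=v(X')$, where $X'=(B_i\triangle B_j)\setminus B_1$. The set $X'$ is nonempty, as otherwise $B_i\subseteq B_1\cup B_j\subseteq C_{1j}$ and the copy would not be induced. Since $X$ and $X'$ are disjoint, $X\cup X'$ is a nonempty subset of $C_{ij}$ whose vectors add up to zero. This contradicts the independence of $C_{ij}$.
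\end{proof}

\section{Complete partite posets}

We use two known results. The first is due to M\'eroueh. It was conjectured by Lu and Milans \cite{LM}, and it strengthens a theorem of Methuku and P\'alv\"olgyi \cite{MP}.

\begin{theorem}[\cite{M}]\label{thm:mer}
For every $m$ there is a constant $c_m$ such that, for every $N$, each family $\cG\subseteq2^{[N]}$ with $\lambda(\cG)>c_m$ contains an induced copy of $2^{[m]}$.
\end{theorem}

We take $c_m$ to be positive and nondecreasing in $m$. The second result is a theorem of Erd\H os.

\begin{theorem}[\cite{E}]\label{thm:box}
Given $m$, $M$ and $\delta>0$, if the set $Y$ is large enough, then every subset of $Y^m$ of size at least $\delta|Y|^m$ contains a product $Y_1\times\dots\times Y_m$ with $|Y_1|=\dots=|Y_m|=M$.
\end{theorem}

The main work is in the following proposition, whose bound does not involve $M$.

\begin{theorem}\label{thm:mass}
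Let $m,M\ge1$ and let $n$ be large. If $\cF\subseteq2^{[n]}$ is $K(m,M)$-free and all its members have sizes in $[n/3,2n/3]$, then
$$\lambda(\cF)<(m+1)(c_m+1).$$
\end{theorem}

The difficulty is that $\cF$ may be spread thinly over many levels, so that a random subcube of bounded dimension typically misses it. We treat separately the members that are close to each other on a random chain and those that are far apart. Both cases rely on Lemma~\ref{lem:blow} below.

Fix $m$, $M$ and $\cF$ as in the theorem, and put $H=|K(m,M)|$. A chain of size $H$ contains a copy of $K(m,M)$, so $\cF$ has no such chain. For $F\in\cF$ let $\rho(F)\in[H]$ be the size of a longest chain in $\cF$ with top $F$. Each family $\cF_j=\{F\in\cF:\rho(F)=j\}$ is an antichain.

Let $Y\subseteq[n]$ and let $\cZ$ be a chain of subsets of $[n]\setminus Y$. By an \textit{$N$-tuple} we mean a sequence $y=(y_1,\dots,y_N)$ of distinct elements of $Y$. For $I\subseteq[N]$ write $y(I)=\{y_i:i\in I\}$. We call $y$ \textit{good for $\cZ$} if there are sets $I_S\subseteq[N]$ and $Z_S\in\cZ$ for all $S\subseteq[m]$, and indices $r_1,\dots,r_m\in[N]$, such that

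\vspace{2mm}
$\bullet$ each set $F_S=Z_S\cup y(I_S)$ belongs to $\cF$,

\vspace{1mm}
$\bullet$ $S\subseteq S'$ implies $F_S\subseteq F_{S'}$, and

\vspace{1mm}
$\bullet$ $r_i\in I_S$ if and only if $i\in S$.

\vspace{2mm}
\noindent
The last condition forces the indices $r_i$ to be distinct.

\begin{lemma}\label{lem:blow}
For all $N$ and $\delta>0$ there is $K=K(N,\delta,m,M)\ge N$ such that, whenever $|Y|\ge K$, the proportion of $N$-tuples that are good for $\cZ$ is less than $\delta$.
\end{lemma}

It matters here that $K$ does not depend on the length of $\cZ$.

\begin{proof}
Suppose that the proportion is at least $\delta$. Fix witnesses for each good tuple, and let its \textit{type} consist of the sets $I_S$, the indices $r_i$ and the numbers $j_S=\rho(F_S)$. The number $T$ of possible types depends only on $N$, $m$ and $M$. Some type is taken by a proportion at least $\delta/T$ of all tuples.

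By averaging, we can fix the entries in the positions other than $r_1,\dots,r_m$ so that a proportion at least $\delta/T$ of the completions are good and have this type. If $K$ is large, Theorem~\ref{thm:box} gives $M$-sets $Y_1,\dots,Y_m\subseteq Y$ such that every choice of $y_{r_i}\in Y_i$, $i\in[m]$, gives a good tuple of this type. As the entries of a tuple are distinct, the sets $Y_i$ are pairwise disjoint and avoid the fixed entries. We regard them as the parts of $K(m,M)$.

Let $\sigma\in K(m,M)$, and let $S$ be the set of those $i$ for which $\sigma$ meets $Y_i$. Extend $\sigma$ to a choice of one element from each $Y_i$, and let $g(\sigma)$ be the set $F_S$ of the resulting tuple. This set lies in $\cF_{j_S}$ and has the form
$$Z\cup y(I_S\setminus\{r_1,\dots,r_m\})\cup\sigma,\qquad Z\in\cZ.$$
For fixed $\sigma$ the sets of this form make up a chain, so at most one of them lies in the antichain $\cF_{j_S}$. Hence $g(\sigma)$ does not depend on the extension.

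If $\sigma\subseteq\sigma'$, then using a common extension shows that $g(\sigma)\subseteq g(\sigma')$. Moreover, $g(\sigma)\cap(Y_1\cup\dots\cup Y_m)=\sigma$, so $g$ is injective. Thus $g$ is a copy of $K(m,M)$ in $\cF$, a contradiction.
\end{proof}

We first deal with members that are close to each other. For $A\in\cF$, let $\mu_R(A)$ be the expected number of members of $\cF$ among $A$ and the next $R$ sets of a uniformly random maximal chain through $A$.

\begin{lemma}\label{lem:near}
For fixed $R\ge1$ and large $n$, every $A\in\cF$ satisfies $\mu_R(A)\le c_m+1$.
\end{lemma}

\begin{proof}
Take $Y=[n]\setminus A$ and $\cZ=\{A\}$, so that $|Y|\ge n/3$. For a uniformly random $R$-tuple $y$, put
$$\cG_y=\{I\subseteq[R]:A\cup y(I)\in\cF\}.$$
The Lubell mass of $\cG_y$ in $2^{[R]}$ is at most $R+1$, and its expectation is $\mu_R(A)$. If $\mu_R(A)>c_m+1$, then $\lambda(\cG_y)>c_m$ with probability at least $1/(R+1)$.

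Whenever $\lambda(\cG_y)>c_m$, Theorem~\ref{thm:mer} gives an induced copy $S\mapsto I_S$ of $2^{[m]}$ in $\cG_y$. Choose $r_i\in I_{\{i\}}\setminus I_{[m]\setminus\{i\}}$. Then $r_i\in I_S$ exactly when $i\in S$, so $y$ is good for $\cZ$. For large $n$ this contradicts Lemma~\ref{lem:blow}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mass}]
Suppose that $\lambda(\cF)\ge(m+1)(c_m+1)$. By Theorem~\ref{thm:box}, we can choose $D$ so that every subset of $[D]^m$ of density at least $1/(4H^{m+2})$ contains a product $\{a_1,b_1\}\times\dots\times\{a_m,b_m\}$ with $a_i<b_i$. Put
$$N=mD,\qquad R=2H^2N,\qquad\delta=\frac1{4H},$$
and let $K$ be given by Lemma~\ref{lem:blow} for this $N$ and $\delta$. None of these numbers depends on $n$.

\begin{claim}\label{clm:far}
With probability at least $1/H$, a uniformly random maximal chain contains $m+1$ members of $\cF$ whose sizes differ pairwise by more than $R$.
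\end{claim}

\begin{proof}[Proof of Claim]
Go up the chain and select its first member of $\cF$. Then repeatedly select the first member that is more than $R$ levels above the last selected one. Let $\xi\le H$ be the number of selected sets.

Every member of $\cF$ on the chain is selected or lies at most $R$ levels above a selected one. Given that the chain passes through $A$, whether $A$ is selected depends only on the part below $A$, and this part is independent of the part above $A$. So Lemma~\ref{lem:near} gives $\lambda(\cF)\le(c_m+1)\mathbb E\xi$. Therefore
$$m+1\le\mathbb E\xi\le m+H\cdot\mathbb P(\xi\ge m+1).\qedhere$$
\end{proof}

Choose a $K$-set $Y\subseteq[n]$, an ordering $z_1,\dots,z_{n-K}$ of $[n]\setminus Y$, and an $N$-tuple $y$ from $Y$, all uniformly at random. Put $Z_t=\{z_1,\dots,z_t\}$ and $\cZ=\{Z_0,\dots,Z_{n-K}\}$. We will show that $y$ is good for $\cZ$ with probability at least $\delta$. Fixing suitable $Y$ and $\cZ$ then contradicts Lemma~\ref{lem:blow}.

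Fix $I\subseteq[N]$. By symmetry, the sets
$$Z_t\cup y(I),\qquad 0\le t\le n-K,$$
are distributed as the sets of sizes $|I|,\dots,n-K+|I|$ on a uniformly random maximal chain. We call them the \textit{$I$-chain}. For large $n$ their sizes include every integer in $[n/3,2n/3+1]$.

For $j\in[H]$, let $\cU_j$ be the upward closed family of all sets that contain a member of $\cF_j$ or have size greater than $2n/3$. Define
$$\tau_j(I)=\min\{t:Z_t\cup y(I)\in\cU_j\}.$$
If $I\subseteq I'$, then $\tau_j(I)\ge\tau_j(I')$. Also, since $\cF_j$ is an antichain of sets of size at most $2n/3$,
\begin{equation}\label{eq:hit}
Z_t\cup y(I)\in\cF_j\quad\text{implies}\quad t=\tau_j(I).
\end{equation}

\begin{claim}\label{clm:shift}
Let $\cE$ be the event that $|\tau_j(I)-\tau_j(I')|\le R$ for all $j\in[H]$ and all $I,I'\subseteq[N]$. Then $\mathbb P(\cE)\ge1-1/(2H)$.
\end{claim}

\begin{proof}[Proof of Claim]
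The variable $\tau_j(I)+|I|$ is distributed as the size of the first set of $\cU_j$ on a uniformly random maximal chain. So its expectation does not depend on $I$. It follows that the nonnegative variable $\tau_j(\emptyset)-\tau_j([N])$ has expectation $N$. By Markov's inequality, it exceeds $R$ for some $j$ with probability at most $HN/R=1/(2H)$. Every $\tau_j(I)$ lies between $\tau_j([N])$ and $\tau_j(\emptyset)$, so the claim follows.
\end{proof}

Split $[N]$ into $m$ blocks of $D$ consecutive indices. For $p\in[D]^m$, let $I(p)$ consist of the first $p_i$ indices of the $i$th block, for every $i\in[m]$. Call $p$ \textit{rich} if $\cE$ holds and the $I(p)$-chain contains $m+1$ members of $\cF$ whose sizes differ pairwise by more than $R$. By Claims~\ref{clm:far} and~\ref{clm:shift}, each $p$ is rich with probability at least $1/(2H)$. Hence, with probability at least $1/(4H)=\delta$, the rich points have density at least $1/(4H)$ in $[D]^m$. It remains to show that $y$ is good in this case.

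For every rich $p$, choose $m+1$ such members and list their $\rho$-values from the bottom of the chain upwards. There are at most $H^{m+1}$ possible lists. So one list $(j_0,\dots,j_m)$ is shared by a set of rich points of density at least $1/(4H^{m+2})$. This set contains a product $\{a_1,b_1\}\times\dots\times\{a_m,b_m\}$ with $a_i<b_i$.

For $S\subseteq[m]$, let $p^S$ have $i$th coordinate $b_i$ if $i\in S$, and $a_i$ otherwise. Put
$$I_S=I(p^S),\qquad t_S=\tau_{j_{|S|}}(I_S),\qquad F_S=Z_{t_S}\cup y(I_S).$$
By \eqref{eq:hit}, $F_S$ is one of the members chosen for $p^S$, so $F_S\in\cF$. If $S\subsetneq S'$, then $I_S\subseteq I_{S'}$ and
$$t_{S'}=\tau_{j_{|S'|}}(I_{S'})>\tau_{j_{|S|}}(I_{S'})+R\ge\tau_{j_{|S|}}(I_S)=t_S.$$
The first inequality follows from \eqref{eq:hit} and the spacing of the members chosen for $p^{S'}$, and the second from $\cE$. Thus $F_S\subseteq F_{S'}$. Finally, let $r_i$ be the $b_i$th index of the $i$th block. Then $r_i\in I_S$ exactly when $i\in S$. So $y$ is good for $\cZ$, as required.
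\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partite} (i)]
Let $m=\kappa(P)$ and choose $M$ so that $K(m,M)$ contains a copy of $P$. Every $P$-free family is $K(m,M)$-free. Only $o\bigl(\Mid\bigr)$ subsets of $[n]$ have size outside $[n/3,2n/3]$. Deleting them and applying Theorem~\ref{thm:mass} gives the result with $f(m)=(m+1)(c_m+1)+1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bounded}]
(i) Taking the color classes of $G$ as parts shows that $\kappa(P_G)\le\chi(G)$. Now apply Theorem~\ref{thm:partite} (i), and Theorem~\ref{thm:graph} (i) for the converse.

(ii) The sets $\{q:q\le p\}$, $p\in P$, form a copy of $P$. Join two elements of $P$ if they lie together in one of these sets. An element with $d$ elements below it and $u$ above it has at most $d+u\Delta\le\Delta^2$ neighbors. So this graph has a proper coloring with $\Delta^2+1$ colors. Taking the color classes as parts gives $\kappa(P)\le\Delta^2+1$.
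\end{proof}

\section{Concluding remarks}

We close with the case $e(P)=1$ and with two questions that our results do not settle.

\vspace{2mm}

$\bullet$ For posets with $e(P)=1$, the upper bound $2+o(1)$ on the density is best possible. This follows directly from the construction in \cite{EIL}. Let $q$ be a prime power and $r=\lfloor n/2\rfloor$, and assign random vectors of $\bF_q^r$ to the elements of $[n]$. Take all $(r-1)$-sets and all independent $r$-sets. The expected size of this family is at least $(2-\frac1{q-1}-o(1))\Mid$.

In a copy of $S_t$ with $t\ge3$, the minimal elements are $(r-1)$-sets whose pairwise unions are distinct $r$-sets. They therefore share an $(r-2)$-set $A$. Their remaining elements give $t$ pairwise independent vectors in the plane $\bF_q^r/\langle A\rangle$, so $t\le q+1$. Hence the family is $S_{q+2}$-free, while $e(S_{q+2})=1$.

\vspace{2mm}

$\bullet$ Theorem~\ref{thm:partite} decides when the density is bounded, but it does not give its order of magnitude. The two bounds are far apart. The function $f$ must grow at least linearly, since $\kappa(2^{[m]})=m$ and $e(2^{[m]})=m$. For graphs we expect the lower bound to be the truth, which would give an analogue of the Erd\H os--Stone theorem.

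\begin{conjecture}
There is an absolute constant $C$ such that every graph $G$ with an edge satisfies $La(n,P_G)\le(\log_2\chi(G)+C)\Mid$ for all large $n$.
\end{conjecture}

Theorem~\ref{thm:graph} (ii) confirms this for complete graphs.

\vspace{2mm}

$\bullet$ The least element cannot be dropped from Theorem~\ref{thm:partite} (ii). The complete two-level poset with $s$ elements on each level has density at most $2+o(1)$. Its partite number is at least $\log_2s$, because a member of $K(m,M)$ has at most $2^m$ subsets. Is there a combinatorial parameter that decides, for arbitrary posets, when the density is bounded?

\end{document}
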